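\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\tensor}{\otimes}
\newcommand{\InqL}{\mathbf{InqB}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\Val}{\mathrm{Val}}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent\textsc{Proof}\quad}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{The Arity and Mutual Definability of Generalized Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies what is needed to define the \textit{generalized tensors} $\tensor^k_n$ of Wang, Wang and Wang. They proved that for $2\leq k\leq n-1$, the connective $\tensor^k_n$ has no uniform definition in inquisitive logic with the binary tensor. We show that, in this whole range, it has no uniform definition from \textit{any} connectives of arity less than $n$. Here a connective is an arbitrary downward closed support condition that is insensitive to the duplication of worlds. The bound is optimal, and it follows that no finite set of connectives defines all the generalized tensors. We then settle the definability relations among the tensors: in the same range, $\tensor^k_n$ is uniformly definable from a set of generalized tensors iff the set contains some $\tensor^l_m$ with $k\leq l$ and $n-k\leq m-l$. This is a special case of a classification for the tensors of all monotone Boolean functions, under which uniform definability coincides with read-once composition.
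\end{abstract}

\section{Introduction}

In \textit{dependence logic} and \textit{inquisitive logic}, a formula is evaluated on a set of possible worlds, called a team or a state \cite{YV16,CR11}. These logics are not closed under substitution, and this separates two notions that coincide classically. A new connective may add no expressive power and still fail to be \textit{uniformly definable}, since no single scheme need work for all its arguments. The generalized tensors of Wang, Wang and Wang \cite{WWW22} are a case in point:
\begin{center}
$s\Vdash\tensor^k_n(\alpha_1,\dots,\alpha_n)$ iff there are $t_1,\dots,t_n\subseteq s$ with $t_i\Vdash\alpha_i$ for all $i$,\\
such that each $w\in s$ lies in $t_i$ for at least $k$ indices $i$.
\end{center}
Read epistemically, this says that an agent can hand in answers to $n$ questions with the guarantee of scoring at least $k$. The tensor disjunction $\tensor$ of dependence logic is $\tensor^1_2$.

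Several undefinability results are known in this area. Yang \cite{Yang17} showed that inquisitive disjunction and implication are not uniformly definable in propositional dependence logic. Ciardelli and Barbero \cite{CB19} showed that $\tensor$ is not uniformly definable in inquisitive logic $\InqL$ (see \cite{Barbero24,AK25} for further results of this kind). Building on their technique, \cite{WWW22} proved that for $2\leq k\leq n-1$, the connective $\tensor^k_n$ is not uniformly definable even in the extension $\InqL^\tensor$ of $\InqL$ by $\tensor$. The other cases are degenerate, as $\tensor^1_n$ is an iterated $\tensor$ and $\tensor^n_n$ is a conjunction. Each of these results concerns a fixed short list of connectives. Moreover, the proof in \cite{WWW22} goes through the single case $\tensor^2_3$. So it leaves open whether $\tensor^2_3$, or some other well-chosen connective, suffices for all the generalized tensors. What does it take to define $\tensor^k_n$?

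We give two answers, both for all $2\leq k\leq n-1$. First, it takes a connective of arity at least $n$: all the connectives of smaller arity together do not define $\tensor^k_n$ (Theorem \ref{thm.arity}). Since the connectives of $\InqL^\tensor$ are at most binary, this contains the undefinability theorem of \cite{WWW22}.\footnote{Arity hierarchies for the \textit{atoms} of first-order team logics are proved in \cite{HLV}, and the arity of propositional atoms is studied in \cite{HHV}. Our question concerns connectives, whose arguments are arbitrary formulae.} Second, if only tensors are added to $\InqL$, then $\tensor^k_n$ is definable only when it results from one of them by filling some argument places with $\top$ and $\bot$ (Corollary \ref{cor.order}). For example, $\tensor^2_4$ cannot be defined from all the $\tensor^{m-1}_m$ together. To our knowledge, neither result was known before.

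The proofs use some classical ideas. The first uses the parity gadget of Cai, F\"urer and Immerman \cite{CFI}, as does Hella's arity hierarchy for generalized quantifiers \cite{Hella96}. The difficulty in our setting is that one subformula might combine information about several arguments and pass it on through a single argument place. Most of the construction serves to prevent this. The second proof uses the Hales--Jewett theorem \cite{HJ}, with the device of placing copies of a structure on almost disjoint sets, familiar from structural Ramsey theory \cite{NR76}.

The paper is organized as follows. In Section \ref{sec.pre} we define inquisitive logic with arbitrary connectives, and reduce uniform definability to a question about finite families of sets. In Section \ref{sec.arity} we prove the arity theorem. In Section \ref{sec.class} we attach a tensor to every monotone Boolean function and determine all definability relations among these tensors. The last two sections mentioned can be read independently.

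\section{Preliminaries: Inquisitive Logic with Arbitrary Connectives}\label{sec.pre}

We use the model-based semantics of \cite{CB19,WWW22}, with a countably infinite set $\mathbf{P}$ of proposition letters. We write $[n]$ for $\{1,\dots,n\}$.

\begin{definition}[Model and state]
A model $\M=\langle W,V\rangle$ consists of a non-empty set $W$ of worlds and a valuation $V:\mathbf{P}\to\wp(W)$. Subsets of $W$ are called \emph{states}.
\end{definition}

\begin{definition}[Structure and reduction]
A \emph{complex} on a set $W$ is a non-empty downward closed family of subsets of $W$, called its \emph{faces}. An \emph{$m$-structure} is a tuple $\A=(W,A_1,\dots,A_m)$ where each $A_i$ is a complex on $W$. For $s\subseteq W$, the \emph{substructure} $\A|_s$ has domain $s$ and complexes $A_i\cap\wp(s)$. A \emph{reduction} from $\A$ to $(W',B_1,\dots,B_m)$ is a map $h:W\to W'$ such that $t\in A_i\iff h[t]\in B_i$ for all $i$ and all $t\subseteq W$.
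\end{definition}

\begin{definition}[Connective]\label{def.conn}
An \emph{$m$-ary connective} is a class $\odot$ of $m$-structures that contains the structure with empty domain, and contains $\A$ whenever there is a reduction from $\A$ to a member of $\odot$.
\end{definition}

The usual connectives are the classes given by the following conditions.
\begin{center}
\begin{tabular}{|ll|}
\hline
$\bot$ & $W=\emptyset$\\
$\land$ & $W\in A_1\cap A_2$\\
$\lor$ & $W\in A_1\cup A_2$\\
$\to$ & $A_1\subseteq A_2$\\
$\tensor^k_n$ & there are $t_i\in A_i$ such that each $w\in W$ lies in $t_i$ for at least $k$ indices $i$\\
\hline
\end{tabular}
\end{center}

\begin{definition}[Language and support]
For a set $\mathcal{C}$ of connectives, the formulae of $\InqL(\mathcal{C})$ are built from $\mathbf{P}$ by $\bot,\land,\lor,\to$ and the members of $\mathcal{C}$. We write $\top$ for $\bot\to\bot$. Support is defined as below, where $[\alpha]_s=\{t\subseteq s\mid \M,t\Vdash\alpha\}$:
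$$\begin{array}{|lcl|}
\hline
\M,s\Vdash p&\iff& s\subseteq V(p)\\
\M,s\Vdash\odot(\alpha_1,\dots,\alpha_m)&\iff&(s,[\alpha_1]_s,\dots,[\alpha_m]_s)\in\odot\\
\hline
\end{array}$$
\end{definition}

Definition \ref{def.conn} asks only for the basic features of propositional support semantics. The empty state supports everything. Support is downward closed, since inclusions are reductions. Renaming or duplicating worlds makes no difference, since surjective reductions and their right inverses are reductions. A connective need not be monotone in its arguments, or computable, or definable in any logic.

\begin{definition}[Uniform definability, cf.\ \cite{Yang17,WWW22}]
An $n$-ary connective $\odot$ is \emph{uniformly definable} in $\InqL(\mathcal{C})$ if there is a formula $\zeta(p_1,\dots,p_n)$ of $\InqL(\mathcal{C})$, possibly containing further letters, such that $\zeta(\alpha_1,\dots,\alpha_n)$ and $\odot(\alpha_1,\dots,\alpha_n)$ are supported by the same states of every model, for all formulae $\alpha_1,\dots,\alpha_n$ of $\InqL(\mathcal{C})$.
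\end{definition}

A \textit{pure context} is a formula whose letters are among $p_1,\dots,p_n$. We evaluate pure contexts directly in an $n$-structure $\A=(W,A_1,\dots,A_n)$, by letting $\A,s\Vdash p_i$ iff $s\in A_i$ and keeping the clause for connectives. We say that $\eta$ \textit{holds in} $\A$ if $\A,W\Vdash\eta$. From now on all structures are finite.

\begin{proposition}\label{prop.inv}
If $h$ is a reduction from $\A$ to $\B$ and $\eta$ is a pure context, then $\A,s\Vdash\eta$ iff $\B,h[s]\Vdash\eta$. In particular, $\A,s\Vdash\eta$ iff $\eta$ holds in $\A|_s$.
\end{proposition}
\begin{proof}
We use induction on $\eta$. The atomic case is the definition of a reduction. Let $\eta=\odot(\eta_1,\dots,\eta_m)$. By IH, $h$ restricts to a surjective reduction between the $m$-structures that $\eta_1,\dots,\eta_m$ determine on $s$ and on $h[s]$. A right inverse is a reduction in the other direction. So both structures belong to $\odot$ or neither does.
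\end{proof}

\begin{proposition}\label{prop.pure}
If an $n$-ary $\odot$ is uniformly definable in $\InqL(\mathcal{C})$, then some pure context of $\InqL(\mathcal{C})$ holds in exactly those finite $n$-structures that belong to $\odot$.
\end{proposition}
\begin{proof}
Let $\zeta$ define $\odot$, and obtain $\zeta'$ by replacing its letters other than $p_1,\dots,p_n$ by $\bot$. Let $\A=(W,A_1,\dots,A_n)$ be finite and non-empty. For $t\subseteq W$, take distinct letters $q_t$ not in $\zeta$. Let $V(q_t)=t$, and make all other letters false everywhere. The states supporting $\alpha_i=\bigvee_{t\in A_i}q_t$ are exactly the faces of $A_i$. Hence $\zeta'$ holds in $\A$ iff $W$ supports $\zeta(\alpha_1,\dots,\alpha_n)$ iff $\A\in\odot$.
\end{proof}

\section{Undefinability from Connectives of Smaller Arity}\label{sec.arity}

In this section we fix $2\leq k\leq n-1$ and a finite set $\Sigma$ of pure contexts. We build structures $\A_\xi$ on a common domain, one for each $\xi\in\{0,1\}^n$. The tensor $\tensor^k_n$ will detect the parity of $\xi_1+\dots+\xi_n$, while each member of $\Sigma$ will depend, on proper substates, on a single coordinate of $\xi$. We call $n$ subsets of a set an \textit{exact cover} if each point lies in exactly $k$ of them.

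\subsection{Parameters and templates}

We start with the parity gadget. An \textit{edge} is a pair $e=(\{i,j\},D)$, where $i\neq j$ are in $[n]$ and $D\subseteq[n]\setminus\{i,j\}$ has $k-1$ elements. We call $i,j$ the \textit{ends} of $e$ and the members of $D$ its \textit{guards}. Since $2\leq k\leq n-1$, every edge has a guard, and
\begin{equation}\label{eq.guard}
\text{for all distinct $i,j,l\in[n]$, some edge has ends $i,j$ and has $l$ as a guard.}
\end{equation}
Let $E$ be the set of edges and $C=E\times\{0,1\}$. The \textit{points of $e$} are $(e,0)$ and $(e,1)$. Let $O_i$ consist of the sets $o\subseteq C$ that contain exactly one point of each edge with end $i$, both points of each edge with guard $i$, and nothing else. By (\ref{eq.guard}) the families $O_i$ are pairwise disjoint. By symmetry their members all have the same size $c$, and counting edge by edge gives $nc=2k|E|=k|C|$. Let $\sigma(o)$ be the number of points of the form $(e,1)$ in $o$, modulo $2$.

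Next we fix some numbers. Given a positive integer $M$, take $M\sum_{i\in D}i$ points labelled $D$ for each $k$-element set $D\subseteq[n]$. Identify the set of all these points with $X=[N]$. The sets $u_i=\{v\in X\mid \text{the label of $v$ contains } i\}$ form an exact cover of $X$. Their sizes $a_i=|u_i|$ satisfy
\begin{equation}\label{eq.sizes}
a_1+\dots+a_n=kN,\qquad a_{i+1}-a_i=M\binom{n-2}{k-1}\geq M.
\end{equation}
The ratio $\varepsilon=a_1/N>0$ does not depend on $M$. So we can first choose a positive integer $\Delta$ with
\begin{equation}\label{eq.delta}
2n(|C|+1)\,|\Sigma|\sum_{d\geq\Delta}(1-\varepsilon)^d<1,
\end{equation}
and then put $M=\Delta+|C|$.

The substates of $\A_\xi$ that need attention will all have the following shape.

\begin{definition}[Template]\label{def.template}
Let $0\leq r\leq|C|$, $q\in\{0,1\}$ and $Z\subseteq X$. An \emph{$(r,q)$-template over $Z$} is given by a finite set $P$ and a complex $L_t$ on $P$ for each $t\subseteq Z$. We view it as an $n$-structure on a disjoint union $R\cup R'\cup Z\cup P\cup Q$, where $|R|=c$, $|R'|=r$ and $|Q|=q$. Its \emph{core} is $R\cup R'\cup Z$, and the \emph{level} of a set is the number of core points in it. The faces of the $i$-th complex are:
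\begin{itemize}
\item[(F1)] the sets of level less than $c+a_i$;
\item[(F2)] the subsets of the core of size $c+a_i$;
\item[(F3)] the sets $R\cup t\cup y$ with $t\subseteq Z$, $|t|=a_i$ and $y\in L_t$.
\end{itemize}
The template is \emph{full at $t$} if $L_t=\wp(P)$.
\end{definition}

For $t\subseteq X$ let $\omega(t)=\sum_{v\in t}2^v$. Write $t'\prec t$ if $|t'|=|t|$ and $\omega(t')<\omega(t)$, and write $t'\preceq t$ if $t'\prec t$ or $t'=t$. For distinct sets of equal size, $t'\prec t$ iff the largest point on which they differ lies in $t$. Thus $\prec$ is preserved by increasing maps. For $\eta\in\Sigma$ and $Z,t\subseteq X$ we define:
\begin{center}
$\Val_\preceq(\eta,r,q,Z,t)$ iff $\eta$ holds in every $(r,q)$-template over $Z$\\ that is full at all $t'\subseteq Z$ with $t'\preceq t$.
\end{center}
The stronger statement $\Val_\prec(\eta,r,q,Z,t)$ is defined in the same way with $t'\prec t$. A pair $(Z,t)$ with $t\subseteq Z$ is \textit{pivotal} for $(\eta,r,q)$ if $\Val_\preceq(\eta,r,q,Z,t)$ holds and $\Val_\prec(\eta,r,q,Z,t)$ fails.

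\begin{lemma}\label{lem.cover}
There is an exact cover $t_1,\dots,t_n$ of $X$ with $|t_i|=a_i$, such that no pair $(Z,t_i)$ with $t_i\subseteq Z\subseteq X$ and $|Z|\geq a_i+\Delta$ is pivotal for any $(\eta,r,q)$.
\end{lemma}
\begin{proof}
For $t\subseteq Z$ with $|t|=a$, the \textit{gap vector} $(g_0,\dots,g_a)$ of $(Z,t)$ lists the numbers of points of $Z\setminus t$ before, between and after the points of $t$. It determines $(Z,t)$ up to an increasing bijection, so it determines whether the pair is pivotal for $(\eta,r,q)$.

Fix $\eta,r,q,i$ and $d$ with $\Delta\leq d\leq N-a_i$, and write $a=a_i$. If $t\prec t'$, then $\Val_\preceq(\eta,r,q,Z,t)$ implies $\Val_\prec(\eta,r,q,Z,t')$, as the latter concerns a subclass of the templates. So each $Z$ has at most one $a$-element subset $t$ for which $(Z,t)$ is pivotal. It follows that all pivotal pairs with $|t|=a$ and $|Z|=a+d$ have the same gap vector $g$.

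If $(Z,t)$ has gap vector $g$, then the gap vector of $(X,t)$ is at least $g$ in each coordinate. The sets $t$ with the latter property correspond to the ways of writing $N-a-d$ as an ordered sum of $a+1$ non-negative integers. Their proportion among the $a$-element subsets of $X$ is therefore
$$\binom{N-d}{a}\Big/\binom{N}{a}=\prod_{h=0}^{d-1}\frac{N-a-h}{N-h}\leq(1-\varepsilon)^d.$$
Now let $\pi$ be a uniformly random permutation of $X$, and put $t_i=\pi[u_i]$. These sets form an exact cover, and each $t_i$ is a uniformly random $a_i$-element set. Summing over $\eta,r,q,i,d$, we see from (\ref{eq.delta}) that the requirement fails with probability less than $1$.
\end{proof}

\subsection{The structures $\A_\xi$}

Fix $t_1,\dots,t_n$ as in Lemma \ref{lem.cover}. For each $j\in[n]$ and each $(\eta,r,q,Z)$ such that $\Val_\preceq(\eta,r,q,Z,t_j)$ fails, choose one template witnessing the failure, and call it a \textit{$j$-obstacle}. Here $Z$ ranges over all subsets of $X$. There are finitely many obstacles, and we take their sets $P$ to be pairwise disjoint.

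Let $P_j$ be the union of the sets $P$ of the $j$-obstacles, together with one new point $w_j$, called an \textit{anchor}. Put
$$Y=P_1\cup\dots\cup P_n,\qquad Y_i=P_i\cup P_{i+1}\cup\dots\cup P_{i+k-1}\quad(\text{indices modulo } n).$$
Then $Y_1,\dots,Y_n$ is an exact cover of $Y$. For $t\subseteq X$ we define a complex $L^j_t$ on $Y_j$:
\begin{itemize}
\item if $t\preceq t_j$, then $L^j_t=\wp(Y_j)$;
\item otherwise, $L^j_t$ is the union of $\{\emptyset\}$ and the complexes $L_t$ of all $j$-obstacles over sets $Z\supseteq t$.
\end{itemize}
In the second case no face contains an anchor.

\begin{definition}[Structure $\A_\xi$]
For $\xi\in\{0,1\}^n$, the domain of $\A_\xi$ is the disjoint union $W=C\cup X\cup Y$. Its core is $C\cup X$, and levels count core points as before. The faces of its $i$-th complex $A_i$ are the sets in (F1) and (F2), together with
\begin{itemize}
\item[(F3$'$)] the sets $o\cup t\cup y$ with $o\in O_j$, $t\subseteq X$, $|t|=a_i$ and $y\in L^j_t$ for some $j\in[n]$,
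\end{itemize}
except that we omit the sets $o\cup t_i\cup Y_i$ with $o\in O_i$ and $\sigma(o)\neq\xi_i$.
\end{definition}

The omitted sets are maximal among those listed, so $A_i$ is a complex. To \textit{flip} an edge is to exchange its two points and fix the rest of $W$. Flipping an edge with ends $i,j$ preserves each $O_l$, and changes $\sigma$ on $O_l$ exactly for $l\in\{i,j\}$. Hence it is an isomorphism from $\A_\xi$ to $\A_{\xi'}$, where $\xi'$ differs from $\xi$ exactly at $i$ and $j$.

\begin{lemma}\label{lem.parity}
$\tensor^k_n(p_1,\dots,p_n)$ holds in some but not all of the structures $\A_\xi$.
\end{lemma}
\begin{proof}
Choose $o_i\in O_i$ so that the two ends of each edge take different points of it. The sets $o_i\cup t_i\cup Y_i$ form an exact cover of $W$. So the tensor holds when $\xi_i=\sigma(o_i)$ for all $i$.

Conversely, suppose that faces $s_i\in A_i$ witness the tensor in $\A_\xi$. The level of $s_i$ is at most $c+a_i$, and the levels add up to at least $k(|C|+N)=\sum_i(c+a_i)$. Hence $s_i$ has level exactly $c+a_i$, and the $s_i$ restrict to an exact cover of the core.

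If $s_i$ contains an anchor, then it has the form $o\cup t\cup y$ with $o\in O_j$, $t\preceq t_j$ and $y\subseteq Y_j$. Since $a_i=|t|=a_j$, we have $j=i$. Thus an anchor $w_l$ can lie in $s_i$ only if $w_l\in Y_i$. There are exactly $k$ such indices $i$, and $l$ is one of them, so $w_l\in s_l$. Therefore every $s_i$ has the form $o_i\cup t_i'\cup y_i$ with $o_i\in O_i$, $t_i'\preceq t_i$ and $y_i\subseteq Y_i$.

As the $Y_i$ form an exact cover, $y_i=Y_i$ for all $i$. As $\sum_i\omega(t_i')=k\,\omega(X)=\sum_i\omega(t_i)$, we also have $t_i'=t_i$ for all $i$. Hence $\sigma(o_i)=\xi_i$. Each point $(e,1)$ is covered exactly $k$ times, so $\xi_1+\dots+\xi_n\equiv k|E|\pmod 2$. The tensor therefore fails for every $\xi$ of the other parity.
\end{proof}

The next lemma is the main step. It makes no assumption on the arity of the connectives in $\eta$.

\begin{lemma}\label{lem.one}
For each $\eta\in\Sigma$ there is a $j\in[n]$ such that, for all $s\subsetneq W$ and all $\xi,\xi'$ with $\xi_j=\xi'_j$, we have $\A_\xi,s\Vdash\eta$ iff $\A_{\xi'},s\Vdash\eta$.
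\end{lemma}
\begin{proof}
For $s\subsetneq W$, let $I(s)$ be the set of those $i$ such that $o\cup t_i\cup Y_i\subseteq s$ for some $o\in O_i$. The substructure $\A_\xi|_s$ depends only on the coordinates of $\xi$ in $I(s)$. Moreover $I(s)\neq[n]$: otherwise $s$ would contain $X$, $Y$ and, as every edge has a guard, $C$. Call $s$ \textit{$i$-critical} if $i\in I(s)$ and no edge with end $i$ has both its points in $s$.

\medskip\noindent\textit{Step 1: if $s$ is not $i$-critical for any $i$, then the support of $\eta$ at $s$ does not depend on $\xi$.}
Let $i\in I(s)$. We claim that some edge with ends $i$ and $i'\notin I(s)$ has both its points in $s$. If $I(s)=\{i\}$, this holds because $s$ is not $i$-critical. Otherwise pick $l\in I(s)\setminus\{i\}$ and $i'\notin I(s)$, and use (\ref{eq.guard}) to find an edge with ends $i,i'$ and guard $l$. Flipping this edge maps $s$ onto itself, and $\xi_i$ is the only coordinate in $I(s)$ that it changes. Hence all the structures $\A_\xi|_s$ are isomorphic.

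\medskip\noindent\textit{Step 2: the shape of a critical state.}
Let $s$ be $i$-critical. It contains exactly one member $o$ of $O_i$, and by (\ref{eq.guard}) no member of any other $O_l$. In particular $I(s)=\{i\}$. Put
$$Z=s\cap X,\qquad r=|s\cap C|-c,\qquad q=\min\{1,|(s\cap Y)\setminus Y_i|\}.$$
All faces of the form (F3$'$) inside $s$ are of the form $o\cup t\cup y$ with $y\in L^i_t$, so they avoid $(s\cap C)\setminus o$ and $(s\cap Y)\setminus Y_i$. This has two consequences, for every $\xi$.
\begin{itemize}
\item[(a)] \textit{There is a surjective reduction from $\A_\xi|_s$ to an $(r,q)$-template over $Z$ that is full at all $t\subseteq Z$ with $t\prec t_i$.}

Take $R=o$, $R'=(s\cap C)\setminus o$, $P=Y_i$ and $L_t=L^i_t$, removing $Y_i$ from $L_{t_i}$ if $\sigma(o)\neq\xi_i$. Send all points of $(s\cap Y)\setminus Y_i$, if there are any, to the point of $Q$. This is a reduction, since a subset of $s$ containing such a point is a face only by (F1).

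\item[(b)] \textit{If $\A_\xi,s\Vdash\eta$, then $\Val_\preceq(\eta,r',q',Z',t_i)$ for all $r'\leq r$, $q'\leq q$ and $Z'\subseteq Z$.}

Otherwise an $i$-obstacle $(P,(L_t)_{t\subseteq Z'})$ was chosen for $(\eta,r',q',Z')$. For $t\subseteq Z'$ we have $L^i_t\cap\wp(P)=L_t$. When $t\preceq t_i$ this is because both sides are $\wp(P)$, and otherwise it is because the obstacles are disjoint. Let $s'\subseteq s$ consist of $o\cup Z'\cup P$, $r'$ points of $(s\cap C)\setminus o$, and $q'$ points of $(s\cap Y)\setminus Y_i$. Since $w_i\notin s'$, no omitted set lies inside $s'$. So $\A_\xi|_{s'}$ is isomorphic to the obstacle, and $s'$ does not support $\eta$. This contradicts downward closure.
\end{itemize}

\noindent\textit{Step 3: if $s$ is $i$-critical and $|Z|\geq a_i+\Delta$, then the support of $\eta$ at $s$ does not depend on $\xi$.}
Suppose $\A_\xi,s\Vdash\eta$ for some $\xi$. By (b) we have $\Val_\preceq(\eta,r,q,Z,t_i)$, and so $\Val_\prec(\eta,r,q,Z,t_i)$ by Lemma \ref{lem.cover}. By (a) and Proposition \ref{prop.inv}, $\A_{\xi'},s\Vdash\eta$ for every $\xi'$.

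\medskip\noindent\textit{Step 4: the choice of $j$.}
If no critical state supports $\eta$ in any $\A_\xi$, any $j$ will do by Step 1. Otherwise let $j$ be the largest index such that some $j$-critical state $s^*$ supports $\eta$ in some $\A_\xi$. Let $s$ be $i$-critical, with $Z,r,q$ as above. If $i>j$, then $s$ never supports $\eta$. If $i=j$, then $\A_\xi|_s$ depends only on $\xi_j$. By Step 3, it remains to treat the case where $i<j$ and $|Z|<a_i+\Delta$.

In this case $r+|Z|<a_i+M\leq a_j$ by (\ref{eq.sizes}). Choose $Z'\subseteq t_j$ with $|Z'|=r+|Z|$. It has no subset of size $a_j$, so (b) applied to $s^*$ shows that $\eta$ holds in \textit{every} $(0,0)$-template over $Z'$. Any $(r,q)$-template over $Z$ is isomorphic to one of these: merge $R'$ into $Z$ and $Q$ into $P$, and let $L_t=\{\emptyset\}$ whenever $t$ meets $R'$. By (a), $s$ supports $\eta$ in every $\A_\xi$.
\end{proof}

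\subsection{The arity theorem}

\begin{theorem}\label{thm.arity}
Let $2\leq k\leq n-1$, and let $\mathcal{C}$ be any set of connectives of arity less than $n$. Then $\tensor^k_n$ is not uniformly definable in $\InqL(\mathcal{C})$.
\end{theorem}
\begin{proof}
Suppose it is, and take a pure context $\zeta$ as in Proposition \ref{prop.pure}. Since $n\geq3$, all connectives in $\zeta$ have arity less than $n$. Carry out the construction with $\Sigma$ the set of subformulae of $\zeta$. We show by induction that each $\eta\in\Sigma$ holds in all of the $\A_\xi$ or in none. For $\eta=\zeta$ this contradicts Lemma \ref{lem.parity}.

The letter $p_i$ holds in none, as the level of $W$ exceeds $c+a_i$. Let $\eta=\odot(\eta_1,\dots,\eta_m)$ with $0\leq m<n$. By Lemma \ref{lem.one} for the proper substates and by IH for $W$, each complex $\{s\subseteq W\mid\A_\xi,s\Vdash\eta_h\}$ depends on only one coordinate of $\xi$. Since $m<n$, some coordinate $l$ affects none of these $m$ complexes. Changing $\xi_l$ therefore does not affect whether $\eta$ holds. Changing any two coordinates does not affect it either, since the structures are isomorphic by a flip. These changes connect any two elements of $\{0,1\}^n$.
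\end{proof}

The bound cannot be improved, since $\tensor^k_n$ has arity $n$. Recalling that $\tensor^1_n$ and $\tensor^n_n$ are definable from $\tensor$ and $\land$, we obtain the following.

\begin{corollary}
For a set $\mathcal{T}$ of generalized tensors, the following are equivalent:
\begin{itemize}
\item[(1)] all members of $\mathcal{T}$ are uniformly definable in $\InqL(\mathcal{C})$ for some finite set $\mathcal{C}$;
\item[(2)] the same holds for some set $\mathcal{C}$ of connectives of bounded arity;
\item[(3)] $\mathcal{T}$ contains only finitely many $\tensor^k_n$ with $2\leq k\leq n-1$.
\end{itemize}
\end{corollary}

\begin{remark}\upshape
Downward closure cannot be dropped from Theorem \ref{thm.arity}. Suppose we allow support conditions on arbitrary families of substates, including Boolean negation. For $J\subseteq[n]$, let $\delta_J$ be the Boolean combination saying that exactly the $\alpha_i$ with $i\in J$ are supported. Then $\tensor^k_n(\alpha_1,\dots,\alpha_n)$ is the $\lor$-disjunction of the formulae $\tensor^k_n(\delta_{J_1},\dots,\delta_{J_n})$ with $i\in J_i$ for all $i$. In each disjunct, any two arguments are equal or incompatible. Number the distinct ones in binary, starting from $1$, and let $\beta_h$ be the disjunction of those whose $h$-th digit is $1$. Each argument is a Boolean combination of the $\beta_h$. So connectives of arity at most $\lceil\log_2(n+1)\rceil$ suffice, and this is less than $n$ for $n\geq3$.
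\end{remark}

\section{Uniform Definability among the Tensors}\label{sec.class}

Theorem \ref{thm.arity} does not say whether $\tensor^k_n$ can be defined from tensors of arity at least $n$. We answer this question for a larger family of connectives.

\subsection{Tensors of monotone functions}

We identify $\{0,1\}^n$ with $\wp([n])$. All Boolean functions below are monotone.

\begin{definition}[Tensor of a function]
For a monotone $f:\{0,1\}^n\to\{0,1\}$, the connective $\tensor_f$ consists of the structures $(W,A_1,\dots,A_n)$ having faces $t_i\in A_i$ such that $f(\{i\mid w\in t_i\})=1$ for all $w\in W$. For a set $G$ of monotone functions, $\InqL^G$ denotes $\InqL(\{\tensor_g\mid g\in G\})$.
\end{definition}

Epistemically, $f$ is a marking scheme, and the agent has answers that are sure to pass.\footnote{A similar lifting of binary Boolean operations to families of sets is studied in \cite{HLV}.} The threshold function $\mathrm{Th}^k_n$, which is $1$ on the sets of size at least $k$, gives $\tensor^k_n$. Boolean conjunction gives $\land$, the constants give $\bot$ and $\top$, and the tensor of the identity function returns its argument.

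\begin{definition}[Read-once function]
A function is \emph{read-once over $G$} if it is computed by a term built from variables, $0$, $1$, binary conjunction and members of $G$, in which no variable occurs twice. A \emph{restriction} of a function results from fixing some of its variables to constants.
\end{definition}

\begin{proposition}\label{prop.comp}
Suppose that $I_1,\dots,I_m\subseteq[n]$ are pairwise disjoint and
\begin{equation}\label{eq.dec}
f(x)=g(h_1(x\cap I_1),\dots,h_m(x\cap I_m))\quad\text{for all }x\subseteq[n].
\end{equation}
Then $\tensor_f(\alpha_1,\dots,\alpha_n)$ is equivalent to $\tensor_g(\beta_1,\dots,\beta_m)$, where $\beta_j=\tensor_{h_j}((\alpha_i)_{i\in I_j})$.
\end{proposition}
\begin{proof}
Given witnesses $t_i$ for $\tensor_f$ at $s$, let $s_j=\{w\in s\mid h_j(\{i\in I_j\mid w\in t_i\})=1\}$. The sets $t_i\cap s_j$ show that $s_j\Vdash\beta_j$, and the $s_j$ are witnesses for $\tensor_g$. Conversely, given witnesses $s_j$ for $\tensor_g$, take witnesses $t_i$ ($i\in I_j$) for each $s_j\Vdash\beta_j$, and let any remaining $t_i$ be empty. As $g$ is monotone, these are witnesses for $\tensor_f$.
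\end{proof}

So $\tensor_f$ is uniformly definable in $\InqL^G$ whenever $f$ is read-once over $G$. In particular, the tensor of a restriction of $f$ is obtained from $\tensor_f$ by substituting $\top$ and $\bot$. We will show that $\lor$, $\to$ and the repetition of arguments yield no further tensors.

\subsection{Indecomposable functions}

We call (\ref{eq.dec}) a \textit{decomposition of $f$ by $g$} if the $I_j$ are pairwise disjoint \textit{proper} subsets of $[n]$, possibly empty. In this subsection we assume that $G$ contains binary conjunction, that $f$ depends on all of its $n\geq2$ variables, and that $f$ has no decomposition by a member of $G$. We fix a pure context $\zeta$ of $\InqL^G$, treating $\land$ as a tensor, and let $\Sigma$ be the set of its subformulae.

Let $T$ be the set of minimal $\tau\subseteq[n]$ with $f(\tau)=1$. For $S\subseteq T$, let $f_S(x)=1$ iff $x$ contains a member of $S$. Note that $f_S=f$ iff $S=T$.

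\begin{definition}[$S$-structure and forcing]
For $S\subseteq T$, an \emph{$S$-structure} is a member of $\tensor_{f_S}$ in which every singleton is a face of every complex. We say that $S$ \emph{forces} $\eta$ if $\eta$ holds in all $S$-structures.
\end{definition}

Substructures of $S$-structures are $S$-structures. By downward closure, a structure belongs to $\tensor_{f_S}$ iff it has a \textit{labelling} $\lambda$ of its points by members of $S$ such that $\{w\mid i\in\lambda(w)\}$ is a face of the $i$-th complex for each $i$.

For each $S\subseteq T$ and each $\eta\in\Sigma$ not forced by $S$, choose a labelled $S$-structure in which $\eta$ fails. Let $U$ be the disjoint union of their domains and two further points with labels in $T$, and let $\lambda:U\to T$ be the combined labelling. Let $\U$ be the structure on $U$ whose $i$-th complex is generated by the $i$-th complexes of the chosen structures, the singletons, and the set $U_i=\{u\mid i\in\lambda(u)\}$. Then $\U$ is a $T$-structure, and each chosen structure is a substructure of it. So for all $S\subseteq T$ and $\eta\in\Sigma$,
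\begin{equation}\label{eq.univ}
\text{if }\ \U,\lambda^{-1}[S]\Vdash\eta,\ \text{ then $S$ forces $\eta$.}
\end{equation}

A \textit{splitting} is a tuple $(g,S_1,\dots,S_m)$ such that $\tensor_g$ is an $m$-ary tensor occurring in $\zeta$, each $S_j\subseteq T$, and $g(\{j\mid\tau\in S_j\})=1$ for all $\tau\in T$. There are finitely many splittings.

\begin{lemma}\label{lem.ramsey}
If $T$ forces $\tensor_g(\eta_1,\dots,\eta_m)\in\Sigma$, then there is a splitting $(g,S_1,\dots,S_m)$ such that $S_j$ forces $\eta_j$ for each $j$.
\end{lemma}
\begin{proof}
A \textit{line} in $U^H$ is a map $\ell:U\to U^H$ each of whose coordinates is constant or the identity, with at least one being the identity. The Hales--Jewett theorem \cite{HJ} states that for every finite $U$ and every finite number of colours, there is an $H$ such that each colouring of $U^H$ is constant on the image of some line. Take such an $H$ for $2^{m|T|}$ colours. Two points in the image of a line determine the line, as they differ exactly at its identity coordinates.

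For each line $\ell$, define the injection $e_\ell:U\to T\times U^H$ by $e_\ell(u)=(\lambda(u),\ell(u))$. Let $\B$ be the structure on $T\times U^H$ whose $i$-th complex is generated by the singletons, the set $\{(\tau,z)\mid i\in\tau\}$, and the images under all $e_\ell$ of the faces of the $i$-th complex of $\U$. It is a $T$-structure. Each $e_\ell$ is a reduction from $\U$ to $\B$, because the preimage of $\{(\tau,z)\mid i\in\tau\}$ is $U_i$, and the images of two different maps $e_\ell$ share at most one point.

Take witnesses $s_1,\dots,s_m$ for $\tensor_g(\eta_1,\dots,\eta_m)$ in $\B$. Colour $z\in U^H$ by the tuple of sets $\{\tau\mid(\tau,z)\in s_j\}$, for $j\in[m]$. Let $\ell$ be a line of constant colour $(S_1,\dots,S_m)$. Then $(g,S_1,\dots,S_m)$ is a splitting. Moreover $e_\ell$ maps $\lambda^{-1}[S_j]$ into $s_j$, so $\U,\lambda^{-1}[S_j]\Vdash\eta_j$ by Proposition \ref{prop.inv}. Now apply (\ref{eq.univ}).
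\end{proof}

\begin{lemma}\label{lem.critical}
There is a structure $\A=(W,A_1,\dots,A_n)$ such that:
\begin{itemize}
\item[(1)] $U\subseteq W$ and $\A|_U=\U$;
\item[(2)] $\A|_s$ is a $T$-structure whenever $U\not\subseteq s$;
\item[(3)] for each splitting $(g,S_1,\dots,S_m)$ there are $s_1,\dots,s_m\subseteq W$ with $g(\{j\mid w\in s_j\})=1$ for all $w\in W$, such that $\A|_{s_j}$ is an $S_j$-structure if $S_j\neq T$, and $s_j=W$ if $S_j=T$;
\item[(4)] $\A\notin\tensor_f$.
\end{itemize}
\end{lemma}
\begin{proof}
A \textit{block} is either a point $u\in U$, or a pair $(\theta,j)$ where $\theta=(g,S_1,\dots,S_m)$ is a splitting and $S_j\neq T$. Let $y=(y_b)_b$ range over the assignments of a subset of $[n]$ to each block. For $u\in U$ put $F_u(y)=f(y_u)$. For a splitting $\theta$ put $F_\theta(y)=g(z_1,\dots,z_m)$, where $z_j=f_{S_j}(y_{(\theta,j)})$ if $S_j\neq T$, and $z_j=1$ otherwise. Let $F$ be the conjunction of all the $F_u$ and $F_\theta$. It is monotone, and different conjuncts use different blocks. By the definition of a splitting,
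\begin{equation}\label{eq.diag}
f(x)\leq F(x,\dots,x)\quad\text{for all }x\subseteq[n].
\end{equation}

Let $V=F^{-1}(1)\times\{0,\dots,n\}$, and let $W$ be the disjoint union of $U$ and $V$. Let $A_i$ be generated by the $i$-th complex of $\U$, the singletons, and the sets
$$t_{b,i}=(U_i\setminus\{b\})\cup\{(y,r)\in V\mid i\in y_b\}$$
for all blocks $b$. Item (1) holds since $t_{b,i}\cap U\subseteq U_i$. For (2), the sets $t_{u,1},\dots,t_{u,n}$ are witnesses for $\tensor_f$ at $W\setminus\{u\}$. For (3), given a splitting $\theta$ and $j$ with $S_j\neq T$, put
$$s_j=\lambda^{-1}[S_j]\cup\{(y,r)\in V\mid f_{S_j}(y_{(\theta,j)})=1\}.$$
The faces $t_{(\theta,j),i}\cap s_j$ show that $\A|_{s_j}$ is an $S_j$-structure. The condition on $g$ holds on $U$ because $\theta$ is a splitting, and on $V$ because $F_\theta(y)=1$.

For (4), suppose that $t_i\in A_i$ are witnesses for $\tensor_f$. Call $i$ \textit{regular} if $t_i\subseteq t_{b,i}$ for some block $b$, and in that case let $\kappa(i)$ be such a block. If there are irregular indices, extend $\kappa$ to them so that $\kappa$ is not constant. This is possible as $n\geq 2$ and $|U|\geq2$. For irregular $i$, the face $t_i$ has at most one point in $V$. So one of the $n+1$ copies of $F^{-1}(1)$ meets none of these faces, and looking at that copy we get
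\begin{equation}\label{eq.mix}
F(y)\leq f(\{i\mid i\in y_{\kappa(i)}\})\quad\text{for all }y.
\end{equation}
For $x\subseteq[n]$, define $y^x$ by $y^x_b=x\cup\{i\mid\kappa(i)\neq b\}$. By (\ref{eq.diag}), monotonicity and (\ref{eq.mix}),
$$f(x)\leq F(x,\dots,x)\leq F(y^x)\leq f(x).$$
Thus $f(x)=F(y^x)$, where $y^x_b$ depends only on $x\cap\kappa^{-1}(b)$. As $f$ has no decomposition by conjunction, all values of $\kappa$ are blocks of one conjunct of $F$. The other conjuncts are then constantly $1$ on the $y^x$.

Suppose this conjunct is $F_\theta$, with $\theta=(g,S_1,\dots,S_m)$. As $f$ has no decomposition by $g$, the map $\kappa$ has a constant value $(\theta,j)$. Then $f(x)$ is a monotone function of the single bit $f_{S_j}(x)$. Since $f$ is not constant, $f=f_{S_j}$, contradicting $S_j\neq T$.

So the conjunct is some $F_u$, and $\kappa$ has the constant value $u\in U$. Then every index is regular, so $u$ lies in no $t_i$. This is impossible, since $f(\emptyset)=0$.
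\end{proof}

\begin{lemma}\label{lem.indec}
Under the assumptions of this subsection, $\tensor_f$ is not uniformly definable in $\InqL^G$.
\end{lemma}
\begin{proof}
Suppose it is. Let $\zeta$ be given by Proposition \ref{prop.pure}, and $\A$ by Lemma \ref{lem.critical}. We show by induction that every $\eta\in\Sigma$ forced by $T$ holds in $\A$. Since $T$ forces $\zeta$, this contradicts item (4).
\begin{itemize}
\item $T$ does not force $\bot$, since $U\neq\emptyset$.
\item $T$ does not force $p_i$. Indeed, some $\tau\in T$ omits $i$, as otherwise $f$ would have a decomposition by conjunction. Take two points labelled $\tau$, and let the two-element set be a face of all complexes but the $i$-th. This gives a $T$-structure in which $p_i$ fails.
\item If $T$ forces $\eta_1\lor\eta_2$, then some $\eta_j$ holds in $\U$. By (\ref{eq.univ}), $T$ forces $\eta_j$, and IH applies.
\item Suppose $T$ forces $\eta_1\to\eta_2$, and let $\A,s\Vdash\eta_1$. If $U\not\subseteq s$, then $\A|_s$ is a $T$-structure by item (2), so $\A,s\Vdash\eta_2$. If $U\subseteq s$, then $\eta_1$ holds in the $T$-structure $\U$, and hence so does $\eta_2$. By (\ref{eq.univ}) and IH, $\eta_2$ holds in $\A$, so again $\A,s\Vdash\eta_2$.
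\item Suppose $T$ forces $\tensor_g(\eta_1,\dots,\eta_m)$. Take the splitting from Lemma \ref{lem.ramsey} and the states $s_j$ from item (3). If $S_j\neq T$, then $\A,s_j\Vdash\eta_j$ because $S_j$ forces $\eta_j$. If $S_j=T$, the same holds by IH. So the $s_j$ are the required witnesses.
\end{itemize}
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm.class}
Let $f$ be a monotone Boolean function and $G$ any set of monotone Boolean functions. Then $\tensor_f$ is uniformly definable in $\InqL^G$ iff $f$ is read-once over $G$.
\end{theorem}
\begin{proof}
$\Longleftarrow$: This follows from Proposition \ref{prop.comp}.

$\Longrightarrow$: We may assume that $G$ contains binary conjunction. Let $f$ be a counterexample with the least number $n$ of variables. The tensors of its proper restrictions are uniformly definable, so these restrictions are read-once over $G$. Hence $f$ depends on all its variables, and $n\geq2$. By Lemma \ref{lem.indec}, $f$ has a decomposition (\ref{eq.dec}) by some $g\in G$.

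If $I_j=\emptyset$, then $h_j$ is constant. Otherwise we can fix the variables outside $I_j$ so that $f$ remains non-constant. The resulting proper restriction is a non-constant monotone function of the bit $h_j$, so it equals $h_j$. Thus every $h_j$ is read-once over $G$, and so is $f$, a contradiction.
\end{proof}

In particular, $\tensor_f$ is uniformly definable in $\InqL^\tensor$ iff $f$ is constant or can be written with Boolean conjunction and disjunction using each variable at most once. For the generalized tensors we get the following.

\begin{corollary}\label{cor.order}
Let $2\leq k\leq n-1$. Then $\tensor^k_n$ is uniformly definable in $\InqL^G$ iff $\mathrm{Th}^k_n$ is a restriction of a member of $G$. Hence, for a set $\mathcal{T}$ of generalized tensors, $\tensor^k_n$ is uniformly definable in $\InqL(\mathcal{T})$ iff some $\tensor^l_m\in\mathcal{T}$ satisfies
$$k\leq l\quad\text{and}\quad n-k\leq m-l.$$
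\end{corollary}
\begin{proof}
The tensors of restrictions are definable by Proposition \ref{prop.comp}. Conversely, suppose $\tensor^k_n$ is definable. By Theorem \ref{thm.class} there is a read-once term for $f=\mathrm{Th}^k_n$. Its smallest subterm containing all the variables also computes $f$, and gives a decomposition (\ref{eq.dec}) in which $g$ is conjunction or a member of $G$.

Suppose some $I_j$ contains distinct $a,b$, and pick $d\in[n]\setminus I_j$. Fix $k-2$ of the other variables to $1$ and the remaining $n-k-1$ to $0$. Setting $x_d=0$ now turns $f$ into the conjunction of $x_a$ and $x_b$, and setting $x_d=1$ turns it into their disjunction. Both are non-constant, so both must equal the same restriction of $h_j$, which is absurd. Hence each $h_j$ is a variable or a constant, and $f$ is a restriction of $g$. As $n\geq3$, we have $g\in G$.

Finally, fixing $u$ variables of $\mathrm{Th}^l_m$ to $1$ and $v$ variables to $0$ gives $\mathrm{Th}^k_n$ exactly when $u=l-k$ and $v=(m-l)-(n-k)$.
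\end{proof}

\section{Conclusions and future work}

We have shown that for $2\leq k\leq n-1$, a uniform definition of $\tensor^k_n$ needs a connective of arity at least $n$. Among these tensors, uniform definability is the product order on the pairs $(k,n-k)$, and a set of them defines no more of them than its members do separately. In the reading of \cite{WWW22}, the number of answers that must be right and the number that may be wrong are two independent resources, and neither can be traded for the other.

Some questions are not settled here. Is every $\tensor_f$ with $n\geq3$ essential variables undefinable from connectives of smaller arity, provided $f$ is not read-once over functions of fewer variables? Does Theorem \ref{thm.arity} extend to operators that can count indistinguishable worlds? Such operators fall outside Definition \ref{def.conn}, and part (a) of the proof of Lemma \ref{lem.one} does not apply to them. Finally, our countermodels depend on the proposed definition. It would be interesting to know exactly when one model refutes all definitions at once, as in the strong undefinability results of \cite{CB19,Barbero24}.

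\end{document}
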